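\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{ithm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\ttt}{\mathrm t}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\YY}{\mathcal Y}
\newcommand{\gM}{\mathfrak M}
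\newcommand{\gN}{\mathfrak N}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\SEKV}{\mathrm{SEKV}}
\newcommand{\gA}{\mathtt A}
\newcommand{\gB}{\mathtt B}
\newcommand{\gAB}{\mathtt{AB}}
\newcommand{\gO}{\mathtt O}

\title[Serre weights from Kisin varieties]
{Serre weights from Kisin varieties\\ over an arbitrary $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd, $F$ any finite extension of $\Q_p$, $\rhobar$ any
$2$-dimensional mod~$p$ representation of $G_F$ and $\ttt$ any nonscalar
tame inertial type. We construct a finite set from the stratified embedded
Kisin variety of $(\ttt,\rhobar)$ alone, compatibly with products, and put it
in canonical bijection with the set of common Serre weights of $\ttt$ and
$\rhobar$. Caruso, David and M\'ezard had recovered the number of these weights
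for $F$ unramified, $\rhobar$ irreducible and $\ttt$ a nondegenerate principal
series type, and had asked for such a bijection. For $F\neq\Q_p$ unramified,
their coarser stratification still gives the number of weights outside one
explicit family; for ramified fields it does not in general. We also show that
their monotony assertion needs an extra hypothesis, and prove a corrected
version.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix an odd prime $p$ and a finite extension $F$ of $\Q_p$, with ramification
index $e$, residue degree $f$ and absolute Galois group $G_F$. Consider a
continuous representation $\rhobar:G_F\to\GL_2(\Fb)$ and a tame inertial type
$\ttt=\eta\oplus\eta'$. Two objects in characteristic $p$ accompany the ring
of potentially Barsotti--Tate deformations of $\rhobar$ of type $\ttt$. One is
the set $\DD(\ttt,\rhobar)=\DD(\ttt)\cap\DD(\rhobar)$ of common Serre weights.
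It indexes the nonzero terms of the Breuil--M\'ezard formula for the special
fibre, proved in this case by Gee and Kisin~\cite{GK}. The other is the
\emph{Kisin variety} $X(\ttt,\rhobar)$, the closed fibre of the partial
resolution by Breuil--Kisin modules~\cite{Ki,PR}.

Caruso, David and M\'ezard compared the two under the following hypotheses:
\begin{itemize}
\item $F$ is unramified and $f\geq2$;
\item $\rhobar$ is irreducible;
\item $\ttt$ is a principal series type and is nondegenerate, meaning that some
$p$-adic digit of $\eta/\eta'$ lies outside $\{0,1,p-2,p-1\}$.
\end{itemize}
The Kisin variety is then a subvariety of $(\PP^1)^f$ with a function $g$ to
$\{\I,\II\}^f$ \cite{CDM1}, which we call the \emph{coarse shape}. Their main
theorem \cite[Theorem~2]{CDM2} states that $\Card\DD(\ttt,\rhobar)$ is a
multiplicative and nondecreasing function of these data. The proof goes through
a combinatorial invariant of $(\ttt,\rhobar)$, the gene. In the introduction
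of~\cite{CDM2} they ask whether the variety itself gives rise to a set in
canonical bijection with $\DD(\ttt,\rhobar)$.

Le Hung, M\'ezard and Morra~\cite{LMM} have since built local models for the
deformation rings over unramified fields. For $p>16f+7$, $\rhobar$ irreducible
and $\ttt$ a nonscalar principal series type, they deduce that the gene
determines the ring. For arbitrary $F$, Caraiani, Emerton, Gee and
Savitt~\cite{CEGS1,CEGS2,CEGS3} proved that the stack of Breuil--Kisin modules
of nonscalar type $\ttt$ has $2^f$ irreducible components modulo $p$. Some of
them correspond to the weights in $\DD(\ttt)$, and the others are contracted in
the stack of Galois representations. For $F$ unramified, the components are
described by shapes in~\cite{BBH}. Which components are contracted depends on
the digits of $\eta/\eta'$, and these digits are not part of the data of the
Kisin variety.

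\subsection*{Presentation of the results}

We assume $\eta\neq\eta'$ throughout. (A scalar type has only one weight, and
it is common exactly when the Kisin variety is nonempty.) In general
$X(\ttt,\rhobar)$ lies in a product of $f$ affine flag varieties, and carries
the Kottwitz--Rapoport stratification, given by a function $\delta$ that we
call the \emph{shape}. To any subset $V$ of such a product, equipped with a
function $\delta$, Definition~\ref{def:W} attaches an explicit finite set
$\WW(V)$.

\begin{ithm}[\emph{cf} Theorem~\ref{thm:main}]\label{A}
One has $\WW(V\times V')=\WW(V)\times\WW(V')$. For every $F$, every $\rhobar$
and every nonscalar tame type $\ttt$, principal series or cuspidal, there is a
canonical bijection
\[\WW\big(X(\ttt,\rhobar)\big)\xrightarrow{\ \sim\ }\DD(\ttt,\rhobar).\]
\end{ithm}

Thus all three hypotheses are removed, no relation between $p$, $e$ and $f$ is
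required, and the equality of cardinalities becomes a bijection. The proof takes
the results of \cite{CEGS1,CEGS2,CEGS3} as input. Its new step is to recognize
the contracted components inside the Kisin variety, from the variation of the
shape along projective lines. We work in the Bruhat--Tits tree, a method used
for Kisin varieties without descent data by Pappas and Rapoport~\cite{PR} and
by Hellmann~\cite{He}.

Next we determine how much can be done with exactly the data of~\cite{CDM2}.
As there, $\SEKV$ denotes the monoid of subvarieties of some $(\PP^1)^n$
endowed with an upper semi-continuous function to $\{\I,\II\}^n$, where
$\I<\II$. Let $\omega$ be the mod~$p$ cyclotomic character. Call
$(\ttt,\rhobar)$ \emph{exceptional} if $\eta/\eta'=\omega^{\pm1}$ and $\rhobar$
is a twist of the sum of two distinct unramified characters.

\begin{ithm}[\emph{cf} Theorem~\ref{thm:coarse}]\label{B}
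There are explicit finite sets $\WW^\flat(V)$, for $V\in\SEKV$, with
$\WW^\flat(V\times V')=\WW^\flat(V)\times\WW^\flat(V')$ and the following
property. If $F$ is unramified and $f\geq2$, every Kisin variety defines an
element of $\SEKV$, and
\[\Card\DD(\ttt,\rhobar)=\Card\WW^\flat\big(X(\ttt,\rhobar)\big)\]
for every nonexceptional pair. For principal series types this equality comes
from a canonical bijection.
\end{ithm}

This answers the question of~\cite{CDM2} in its original form. Three examples
show that the data in these theorems are needed.
\begin{itemize}
\item For all $e,f\geq2$ and $p\geq2e+3$, the Kisin variety still lies in
$(\PP^1)^f$, but with its coarse shape it does not determine the number of
weights (Example~\ref{ex:ram}).
\item No function on $\SEKV$ gives the number of weights for exceptional and
nonexceptional pairs at once (Example~\ref{ex:exc}).
\item The stratified variety does not determine the number of weights once the
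embedding is forgotten (Example~\ref{ex:emb}).
\end{itemize}

Neither theorem mentions monotony, because that part of
\cite[Theorem~2]{CDM2} does not hold as stated. Example~\ref{ex:mono}, which
satisfies all the hypotheses of \emph{loc.\ cit.}, exhibits a Kisin variety with
$8$ weights as a stratum of a Kisin variety with $4$ weights. We prove the
following substitute.

\begin{ithm}[\emph{cf} Theorem~\ref{thm:mono}]\label{C}
Let $F$ be unramified with $f\geq2$. The number of common weights is
nondecreasing for inclusions of Kisin varieties in $(\PP^1)^f$ which respect
the coarse shape, provided that the two varieties have the same nonempty set of
constant coordinates.
\end{ithm}

\subsection*{Some perspectives}

These results concern the set of weights, not the deformation ring. For
ramified $F$, we do not know whether the embedded variety with its shape
$\delta$ determines the Breuil--M\'ezard multiplicities. The prime $2$ is
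excluded from Theorem~\ref{A} only because it is excluded from
\cite{CEGS1,CEGS2,CEGS3}.

\subsection*{Organization of the paper}

Section~\ref{sec:def} describes Kisin varieties in terms of trees.
Section~\ref{sec:W} constructs $\WW(V)$, gives the precise form of
Theorem~\ref{A} and treats the ramified example. Theorems~\ref{B} and~\ref{C}
are deduced from Theorem~\ref{A} in \S\ref{sec:unr}. The proof of
Theorem~\ref{A}, which is independent of \S\ref{sec:unr}, occupies
\S\ref{sec:proof}.

\section{Types, weights, lattices and trees}\label{sec:def}

We follow the normalizations of \cite{CEGS2,CEGS3}. They differ from those
of~\cite{CDM2} by twists and duality, which do not affect our statements. Tame
characters are identified with their reductions modulo $p$. The order of $\eta$
and $\eta'$ is fixed once and for all.

\subsection{Types and Serre weights}\label{ssec:weights}

Put $f'=f$ if $\ttt$ is a principal series type, and $f'=2f$ if it is cuspidal.
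Let $L/F$ be the unramified extension of degree $f'/f$. Number the embeddings
$\tau_i:k_L\to\Fb$ of its residue field by $i\in\Z/f'\Z$, so that
$\tau_{i+1}^p=\tau_i$, and let $\omega_i$ be the corresponding fundamental
characters. Write
\[\eta/\eta'=\prod_{i\in\Z/f'\Z}\omega_i^{\gamma_i},\qquad
0\leq\gamma_i\leq p-1.\]
In the cuspidal case $\gamma_{i+f}=p-1-\gamma_i$.

A \emph{profile} is an element $\eps=(\eps_0,\dots,\eps_{f-1})$ of $\{0,1\}^f$.
It is extended to $\Z$ by $\eps_{i+f}=\eps_i$ in the principal series case and
by $\eps_{i+f}=1-\eps_i$ in the cuspidal case. It is the characteristic
function of the set called $J$ in~\cite{CEGS3}. Define an $f$-periodic sequence
by
\begin{equation}\label{eq:r}
r_i(\eps)=\begin{cases}
\gamma_i-\eps_i&\text{if }\eps_{i-1}=0,\\
p-2-\gamma_i+\eps_i&\text{if }\eps_{i-1}=1.
\end{cases}
\end{equation}
Always $r_i(\eps)\geq-1$. We call $\eps$ \emph{regular} if $r_i(\eps)\geq0$ for
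all $i$. In that case we put
\[\sigma_\eps=(\theta\circ\det)\otimes
\bigotimes_{i=0}^{f-1}\big(\Sym^{r_i(\eps)}\Fb^{\,2}\big)^{\tau_i},
\quad\text{where}\quad
\theta\circ N_{k_L/k_F}=\eta'\prod_{i=0}^{f'-1}
\tau_i^{\eps_{i-1}(\gamma_i+1-\eps_i)}\]
and $\eta'$ is viewed as a character of $k_L^\times$ by class field theory. The
map $\eps\mapsto\sigma_\eps$ is a bijection from the set of regular profiles to
the set $\DD(\ttt)$ of Jordan--H\"older factors attached to $\ttt$
\cite[\S2]{CEGS3}. We write $\DD(\rhobar)$ for the set of Serre weights of
$\rhobar$, denoted $W(\rhobar)$ in \emph{loc.\ cit.}

\subsection{Breuil--Kisin lattices}\label{ssec:BK}

Choose a uniformizer $\pi$ of $F$, and put $N=p^{f'}-1$ and $F'=L(\pi^{1/N})$.
Let $F_\infty$ be obtained from $F$ by adjoining compatible $p$-power roots of
$\pi$. The restriction of $\rhobar$ to $G_{F_\infty}$ corresponds to an \'etale
$\varphi$-module with descent data
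$M(\rhobar)=\bigoplus_{i\in\Z/f'\Z}M_i$. Each $M_i$ is a plane over
$\Fb((u))$. The maps $\varphi_i:M_{i-1}\to M_i$ are $\Fb$-linear, are semilinear
for $u\mapsto u^p$, and send bases to bases. They commute with a semilinear
action of $\Gal(F'/F)$. Inertia preserves $M_i$ and acts there on $u$ through
$\omega_i$. In the cuspidal case, the involution $\iota$ of $F'/F$ fixing
$\pi^{1/N}$ induces $\Fb((u))$-linear isomorphisms $M_i\to M_{i+f}$ which
exchange the $\eta$- and $\eta'$-isotypic parts.

A \emph{lattice of type $\ttt$} is a $\Gal(F'/F)$-stable sum
$\gM=\bigoplus\gM_i$ of $\Fb[[u]]$-lattices such that inertia acts on each
$\gM_i/u\gM_i$ through $\eta\oplus\eta'$. It is a \emph{Breuil--Kisin lattice}
if moreover each $\varphi_i$ maps $\gM_{i-1}$ into $\gM_i$, with determinant of
$u$-adic valuation $eN$.

The Kisin variety $X=X(\ttt,\rhobar)$ is the reduced variety of Breuil--Kisin
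lattices. We identify it with its set of $\Fb$-points. There is one exception
to this description. If $\rhobar$ is a twist of a tr\`es ramifi\'ee extension,
it has no potentially Barsotti--Tate lift of type $\ttt$ and
$\DD(\ttt,\rhobar)=\emptyset$ \cite[\S\S1--2]{CEGS3}. The deformation ring is
then zero, and $X=\emptyset$ by definition.

Put $v=u^N$ and $\ell_i=\sum_{j=0}^{f'-1}\gamma_{i-j}p^j$. Then $0<\ell_i<N$,
$\omega_i^{\ell_i}=\eta/\eta'$ and $p\ell_{i-1}=\ell_i+N\gamma_i$. Let $\gM$ be
a lattice of type $\ttt$. Choose a basis $(a_i,b_i^\circ)$ of $\gM_i$ on which
inertia acts through $(\eta,\eta')$. In the cuspidal case, require that $\iota$
send it to $(b^\circ_{i+f},a_{i+f})$. Put $b_i=u^{\ell_i}b_i^\circ$. Then
$(a_i,b_i)$ is an $\Fb((v))$-basis of the $\eta$-isotypic part $D_i$ of $M_i$.
The lattice $\gM'_i$ generated by $\varphi_i(\gM_{i-1})$ gives in the same way
the basis
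\begin{equation}\label{eq:prime}
a'_i=\varphi_i(a_{i-1}),\qquad
b'_i=u^{\ell_i}\varphi_i(b^\circ_{i-1})=v^{-\gamma_i}\varphi_i(b_{i-1}).
\end{equation}
Write
\[(a'_i,b'_i)=(a_i,b_i)\,G_i,\qquad
G_i=\begin{pmatrix}\alpha_i&v\lambda_i\\ \beta_i&\mu_i\end{pmatrix}
\in\GL_2\big(\Fb((v))\big).\]
In the bases $(a_i,b_i^\circ)$, the entries of $\varphi_i$ are $\alpha_i$,
$u^{\ell_i}\beta_i$, $u^{N-\ell_i}\lambda_i$ and $\mu_i$. Hence $\gM$ is a
Breuil--Kisin lattice if and only if, for $0\leq i<f$,
\begin{equation}\label{eq:BK}
\alpha_i,\beta_i,\lambda_i,\mu_i\in\Fb[[v]]\qquad\text{and}\qquad
\val_v\det G_i=e.
\end{equation}
Conversely, any $f$ matrices satisfying~\eqref{eq:BK} define a Breuil--Kisin
lattice in some \'etale $\varphi$-module. We call such an object a
\emph{Breuil--Kisin module of type $\ttt$}.

Since $e\geq1$, condition~\eqref{eq:BK} forces $v\mid\alpha_i\mu_i$. So $X$ is
the union of the two closed subsets
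\[X_i^0=\{v\mid\mu_i\},\qquad X_i^1=\{v\mid\alpha_i\}.\]
The \emph{coarse shape} $g_i$ is $\II$ on $X_i^0\cap X_i^1$ and $\I$ elsewhere.
For a profile $\eps$ we put $X_\eps=\bigcap_iX_i^{\eps_i}$.

\subsection{The Kisin variety as a set of edges}\label{ssec:tree}

Assume $X\neq\emptyset$. Let $T_i$ be the Bruhat--Tits tree of $D_i$, with
edges of length $1$ and distance $d$. The map $\varphi_i$ multiplies the
exponents of the elementary divisors of a pair of lattices by $p$. It therefore
induces a map of metric trees $\Phi_i:T_{i-1}\to T_i$ which multiplies all
distances by $p$. The edges through a vertex $c=[\Lambda]$ form the projective
line $\PP(\Lambda/v\Lambda)$, the \emph{star} of $c$. Since $\varphi_i$ is
$\Fb$-linear, we have:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{\emph{sending an edge $x$ through $c$ to the first edge
of the path $\Phi_i(x)$ is an isomorphism from the star of $c$ to the star of
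$\Phi_i(c)$.}}
\end{equation}

The $\eta$-part of $\gM_i$ is $A_i=\langle a_i,b_i\rangle$, and $u^{\ell_i}$
times its $\eta'$-part is $B_i=\langle va_i,b_i\rangle$. Giving $\gM_i$ is the
same as giving a pair of $\Fb[[v]]$-lattices $vA_i\subsetneq B_i\subsetneq A_i$
in $D_i$. We obtain an edge $x_i$ of $T_i$, with ends $x_i^0=[A_i]$ and
$x_i^1=[B_i]$. Likewise $\gM'_i$ gives lattices $A'_i,B'_i$ and an edge $y_i$
with ends $y_i^0,y_i^1$. By~\eqref{eq:prime}, the vertices of the path
$\Phi_i(x_{i-1})$ are the classes of
$\langle v^sa'_i,v^{\gamma_i}b'_i\rangle$ for $0\leq s\leq p$. Hence:
\begin{equation}\label{eq:y}
\parbox{0.85\textwidth}{\emph{$y_i^0$ and $y_i^1$ are the vertices of the path
$\Phi_i(x_{i-1})$ at distance $\gamma_i$ and $\gamma_i+1$ from
$\Phi_i(x_{i-1}^0)$.}}
\end{equation}
Comparing with~\eqref{eq:r}, we get for every profile
\begin{equation}\label{eq:rd}
r_i(\eps)+1=d\big(\Phi_i(x_{i-1}^{\eps_{i-1}}),\,y_i^{1-\eps_i}\big).
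\end{equation}

Given two points of $X$, let $\nu_i$ be the valuation of the determinant of a
change of basis between their lattices $A_i$. The condition on $\det G_i$ gives
$\nu_i=p\nu_{i-1}$, so all $\nu_i$ vanish. Thus the volume of $A_i$ is constant
on $X$. Give the \emph{colour} $0$ to the vertices of $T_i$ represented by a
lattice of this volume, and the colour $1$ to the others. Every edge $x$ has one
end $x^\kappa$ of each colour $\kappa$.

We let $i$ run over $\Z$, identifying $T_{i+f}$ with $T_i$. In the cuspidal case
the identification is given by $u^{\ell_{i+f}}\iota$, which carries $(A_i,B_i)$
to $(B_{i+f},vA_{i+f})$. It commutes with the maps $\Phi$ and exchanges the
colours: $x_{i+f}^\kappa=x_i^{1-\kappa}$ and $y_{i+f}^\kappa=y_i^{1-\kappa}$.
For both kinds of type, the vertices $x_i^{\eps_i}$, $y_i^{\eps_i}$ and
$y_i^{1-\eps_i}$ depend only on $i$ modulo $f$.

\begin{prop}\label{prop:tree}
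The Kisin variety is the set of tuples of edges $(x_0,\dots,x_{f-1})$ such that,
for each $i$, the inequality
\begin{equation}\label{eq:cond}
d(y_i^{1-\kappa},x_i^\kappa)\leq e-1
\end{equation}
holds for at least one $\kappa\in\{0,1\}$, with $y_i$ defined by~\eqref{eq:y}.
The subset $X_i^\kappa$ is cut out by~\eqref{eq:cond}.
\end{prop}

\begin{proof}
Tuples of edges correspond bijectively to lattices of type $\ttt$ having the
same volumes as a point of $X$. For all of them $\val_v\det G_i=e$. The elements
$\alpha_i,\beta_i,\lambda_i,\mu_i$ are integral with $v\mid\alpha_i$ if and only
if $A'_i\subset B_i$. They are integral with $v\mid\mu_i$ if and only if
$B'_i\subset vA_i$. In both cases the elementary divisors $v^m,v^n$ of the first
lattice with respect to the second satisfy $m+n=e-1$. The inclusion is therefore
equivalent to $|m-n|\leq e-1$, which is~\eqref{eq:cond}.
\end{proof}

\begin{definit}
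The \emph{shape} of $x\in X$ is the tuple $\delta(x)=(\delta_i(x))_{0\leq i<f}$
of $2\times2$ matrices
\[\delta_i(x)_{\kappa',\kappa}=d(y_i^{\kappa'},x_i^\kappa),\qquad
\kappa,\kappa'\in\{0,1\}.\]
\end{definit}

The matrix $\delta_i$ records the relative position of two oriented edges, that
is, the Iwahori double coset of $G_i$. The fibres of $\delta$ are thus the
Kottwitz--Rapoport strata. For $e=1$ the three values of $\delta_i$ are Breuil's
genres $\I_\eta$, $\I_{\eta'}$ and $\II$, and $g_i$ identifies the first two.

\begin{lem}\label{lem:star}
Assume $e<p-1$. If the coordinate $x_i$ is not constant on $X$, all its values
pass through one vertex $c_i$, its \emph{centre}. In particular $X$ embeds in
$(\PP^1)^f$. If $x_{i-1}$ is not constant, then $\gamma_i\leq e$ when $c_{i-1}$
has colour $0$, and $p-1-\gamma_i\leq e$ when $c_{i-1}$ has colour $1$.
\end{lem}

\begin{proof}
Put $\gamma_i^{(0)}=\gamma_i$ and $\gamma_i^{(1)}=p-1-\gamma_i$. Measure
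distances between edges at their midpoints. By~\eqref{eq:cond}, we have
$d(y_i,x_i)\leq e$ on $X$. Take $x,\tilde x\in X$ and put
$n_i=d(x_i,\tilde x_i)$. If $n_{i-1}\geq1$, let $\kappa,\tilde\kappa$ be the
colours of the closest ends of $x_{i-1}$ and $\tilde x_{i-1}$. They differ
exactly when $n_{i-1}$ is even. By~\eqref{eq:y},
\begin{equation}\label{eq:expand}
p(n_{i-1}-1)+\gamma_i^{(\kappa)}+\gamma_i^{(\tilde\kappa)}+1
=d(y_i,\tilde y_i)\leq n_i+2e.
\end{equation}
Choose $i$ with $n=n_{i-1}$ maximal, and suppose $n\geq2$. If $n$ is even we get
$(p-1)n\leq2e$. If $n$ is odd we get $(p-1)(n-1)\leq2e$. Both contradict
$e<p-1$. So the values of each coordinate meet pairwise, and in a tree this
gives a common vertex. The last assertion is~\eqref{eq:expand} with $n_{i-1}=1$.
\end{proof}

\section{Weights of a stratified variety}\label{sec:W}

\subsection{Construction of $\WW(V)$}

Let $\EE$ be the set of edges of the tree of $\Fb((v))^2$, whose vertices are
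coloured alternately $0$ and $1$. It is the set of points of the affine flag
variety of $\mathrm{SL}_2$. We consider subsets $V\subset\EE^n$, for varying
$n$, equipped with functions $\delta_0,\dots,\delta_{n-1}$ from $V$ to the
$2\times2$ integer matrices. They form a monoid under the cartesian product.
After choosing colour-preserving isomorphisms of trees, a Kisin variety is such
an object. What follows does not depend on this choice.

For $\eps\in\{0,1\}^n$, name the two entries of the column $\eps_i$ of
$\delta_i$:
\[m_i^\eps=(\delta_i)_{1-\eps_i,\eps_i},\qquad
n_i^\eps=(\delta_i)_{\eps_i,\eps_i}.\]
Let $V_\eps$ be the subset of $V$ where $m_i^\eps\leq e-1$ for all $i$. For a
Kisin variety this is the set $X_\eps$ of \S\ref{ssec:BK}, by
Proposition~\ref{prop:tree}.

A \emph{pencil of direction $k$} is a subset of $\EE^n$ on which the $k$-th
coordinate runs over the star of a vertex, the \emph{pivot}, and the other
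coordinates are fixed. The \emph{target} of a pencil contained in $V$ is the
least index $j\neq k$ such that $\delta_j$ is not constant on it. If there is no
such index, the target is $k$.

\begin{definit}\label{def:W}
A pencil contained in $V_\eps$, of direction $k$ and target $j$, is
\emph{$\eps$-free} if:
\begin{enumerate}[(i)]
\item its pivot has colour $\eps_k$;
\item $m_j^\eps$ is constant on it;
\item either this constant is $0$, or $n_j^\eps$ is not constant on it.
\end{enumerate}
We let $\WW(V)$ be the set of $\eps\in\{0,1\}^n$ such that $V_\eps$ is nonempty
and contains no $\eps$-free pencil.
\end{definit}

Besides $V$ and $\delta$, this definition involves only the integer $e$.

\subsection{From $\WW(X)$ to Serre weights}

\begin{thm}\label{thm:main}
One has $\WW(V\times V')=\WW(V)\times\WW(V')$. For every $F$, every $\rhobar$
and every nonscalar tame type $\ttt$, the elements of $\WW(X(\ttt,\rhobar))$ are
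regular profiles, and $\eps\mapsto\sigma_\eps$ is a bijection from this set onto
$\DD(\ttt,\rhobar)$.
\end{thm}

The proof is given in \S\ref{sec:proof}.

\subsection{An example over ramified fields}\label{ssec:monomial}

Here is a way to produce examples. Let $\ttt$ be a principal series type. For
each $i$ choose a map $w_i$ of the form $s\mapsto s+n$ with $|n|\leq e$, or
$s\mapsto n-s$ with $2-e\leq n\leq e$, where $n\equiv e\pmod2$. Take $G_i$
diagonal in the first case and antidiagonal in the second. Its nonzero entries
are monomials of degree $(e+n)/2$ in the first row and $(e-n)/2$ in the second.
The resulting Breuil--Kisin module is a point of $X(\ttt,\rhobar)$ for some
$\rhobar$, by Theorem~\ref{thm:CEGS}(3) below.

Denote the vertex $[\langle v^sa_i,b_i\rangle]$ by $s$. This identifies an
apartment of $T_i$ with $\mathbb R$. Our point has $x_i^\kappa=\kappa$ and
$y_i^\kappa=w_i(\kappa)$, and on the apartments
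\[\Phi_i(s)=w_i(ps-\gamma_i).\]
Suppose that an odd number of the $w_i$ are reflections, and that the fixed
point $s_0\in\mathbb R$ of $\Phi_f\circ\dots\circ\Phi_1$ is not an integer. This
composite then exchanges the two components of $T_0\smallsetminus\{s_0\}$, so it
fixes no end of $T_0$. No line of $D_0$ is stable under Frobenius, and
$\rhobar$ is irreducible.

\begin{ex}\label{ex:ram}
Let $f\geq2$ and $p\geq2e+3$. For $i\neq1$ take $\gamma_i=e+1$ and
$w_i(s)=s-e$. For $i=1$ consider two choices:
\[\text{(a)}\quad\gamma_1=0,\quad w_1(s)=e-s;\qquad\qquad
\text{(b)}\quad\gamma_1=e-1,\quad w_1(s)=2-e-s.\]
Then $\Phi_i(s)=ps-2e-1$ for $i\neq1$, while $\Phi_1(s)$ is $e-ps$ in case~(a)
and $1-ps$ in case~(b). The periodic sequence $s_i=\Phi_i(s_{i-1})$ satisfies
$\max|s_i|\leq(2e+1)/(p-1)<1$. If $s_0$ were an integer, all the $s_i$ would be
zero, which is impossible as $\Phi_0(0)\neq0$. So both representations are
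irreducible.

By Lemma~\ref{lem:star}, $X$ is contained in the pencil of direction $0$ and
pivot $0$ through our point. On this pencil, condition~\eqref{eq:cond} behaves
as follows.
\begin{itemize}
\item For $i\neq0,1$ it holds for $\kappa=0$ only.
\item For $i=0$ it always holds for $\kappa=0$. It holds for $\kappa=1$ exactly
when $x_0^1=-1$.
\item For $i=1$ it always holds for $\kappa=1$. Indeed $y_1^0=e$ in case~(a),
and $y_1^0$ is at distance $e-1$ from $\Phi_1(0)=1$ in case~(b). It holds for
$\kappa=0$ exactly when the path $\Phi_1(x_0)$ starts towards the vertex $0$,
that is, when $x_0^1=1$.
\end{itemize}
So $X$ is the whole pencil, and the subsets $X_i^\kappa$ are the same in both
cases. The profiles with $X_\eps\neq\emptyset$ have
$(\eps_0,\eps_1)\in\{(0,0),(0,1),(1,1)\}$ and all other entries $0$. The second
of them is irregular exactly when $\gamma_1=0$, and the other two are regular.
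By Proposition~\ref{prop:crit} below, there are $2$ common weights in case~(a)
and, if $e\geq2$, there are $3$ in case~(b). Yet the embedded varieties and
their coarse shapes coincide.
\end{ex}

\section{Applications to unramified fields}\label{sec:unr}

In this section $e=1$ and $f\geq2$. Lemma~\ref{lem:star} applies, since
$p\geq3$. A \emph{coordinate line} in a product of projective lines is a subset
on which one coordinate is arbitrary and the others are fixed.

\subsection{From Kisin varieties to necklaces}

In a product $P\times P'$ of two projective lines, a \emph{graph} is the graph
of an isomorphism $P\to P'$. The \emph{corner} with vertex $(a,b)$ is the union
of the two \emph{branches} $\{a\}\times P'$ and $P\times\{b\}$.

\begin{definit}
A \emph{necklace} $\Gamma$ consists of varieties $P_i$ ($i\in\Z/f\Z$), each a
point or a projective line, and of $f$ \emph{links}. The $i$-th link is a pair
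of subsets $\Gamma_i^0,\Gamma_i^1$ of $\Pi_i=P_{i-1}\times P_i$, its
\emph{members}, which up to order is one of the following:
\begin{center}
\begin{tabular}{lll}
(P)&$\Pi_i$ is a point&$\Pi_i$ and either $\Pi_i$ or $\emptyset$;\\
(L)&$\Pi_i$ is a line&$\Pi_i$ and one point;\\
(S)&$\Pi_i$ is a surface&$\Pi_i$ and a graph;\\
(C)&$\Pi_i$ is a surface&the two branches of a corner;\\
(G)&$\Pi_i$ is a surface&a graph and $\emptyset$.
\end{tabular}
\end{center}
Put $\Gamma_i=\Gamma_i^0\cup\Gamma_i^1$. The variety of $\Gamma$ is the set
$X\subset\prod P_i$ defined by $(x_{i-1},x_i)\in\Gamma_i$ for all $i$. We let
$X_i^\kappa\subset X$ be the preimage of $\Gamma_i^\kappa$, and define $g$ and
$X_\eps$ from these sets as in \S\ref{ssec:BK}. Finally $\WW(\Gamma)$ is the set
of $\eps$ such that $X_\eps$ is nonempty and contains no coordinate line.
\end{definit}

Suppose that $P_k$ is a line. A nonempty member of link $k$ or of link $k+1$
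either is a union of lines of direction $k$, or meets each such line at most
once. In the second case we say that it \emph{binds} $x_k$. If neither
$\Gamma_k^{\eps_k}$ nor $\Gamma_{k+1}^{\eps_{k+1}}$ binds $x_k$, then $X_\eps$
is a union of coordinate lines. Otherwise it contains no line of direction $k$.
(For necklaces, indices are simply read modulo $f$.) Thus
\begin{equation}\label{eq:bind}
\parbox{0.85\textwidth}{\emph{$\eps\in\WW(\Gamma)$ if and only if
$X_\eps\neq\emptyset$ and every $x_k$ such that $P_k$ is a line is bound by one
of the chosen members.}}
\end{equation}

For irreducible $\rhobar$ and principal series types, the first assertion of the
next proposition is a coordinate-free form of the equations of~\cite{CDM1}.

\begin{prop}\label{prop:neck}
A nonempty Kisin variety $X$, with its subsets $X_i^\kappa$, is the variety of a
necklace $\Gamma$ in which $P_i$ is a point if $x_i$ is constant, and the star
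of $c_i$ otherwise. Moreover:
\begin{enumerate}[(1)]
\item $\WW(\Gamma)=\WW(X)$;
\item the colours of $c_{i-1}$ and $c_i$ differ if link $i$ is of type
\textup{(S)}, and agree if it is of type \textup{(C)} or \textup{(G)};
\item if all links are of type \textup{(G)} and $X$ is disconnected, then
$(\ttt,\rhobar)$ is exceptional.
\end{enumerate}
\end{prop}

\begin{proof}
As $\det G_i$ has valuation $1$, the vertex $y_i^{1-\kappa}$ has colour
$\kappa$. So~\eqref{eq:cond} says that $y_i$ and $x_i$ share their end of colour
$\kappa$. Let $\Gamma_i^\kappa\subset\Pi_i$ be defined by this condition. We
determine the type of the link. If $\Pi_i$ is a point, it is of type~(P).

Suppose that $P_{i-1}$ is a point and $P_i$ a line. The fixed edge $y_i$ meets
two distinct edges through $c_i$, so it contains $c_i$. One member is then
$\Pi_i$ and the other is given by $x_i=y_i$. This is type~(L).

Suppose that $P_{i-1}$ is a line. Let $\kappa$ be the colour of $c_{i-1}$, put
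$o=\Phi_i(c_{i-1})$, and let $r=d(o,y_i^\kappa)$. Thus $r$ is $\gamma_i$ or
$p-1-\gamma_i$, according to $\kappa$, and $r\leq1$ by Lemma~\ref{lem:star}.

If $r=1$, take $x,\tilde x\in X$ with $x_{i-1}\neq\tilde x_{i-1}$. The edges
$y_i$ and $\tilde y_i$ are joined by a path of length $2$ with midpoint $o$. In
the sequence $y_i,x_i,\tilde x_i,\tilde y_i$ consecutive edges meet, so $x_i$
and $\tilde x_i$ are the two edges of this path. Hence $P_i$ is a line and
$c_i=o$, which has colour $\kappa$. The only edge through $o$ meeting $y_i$ is
the first edge of $\Phi_i(x_{i-1})$, and it contains $y_i^\kappa$ but not
$y_i^{1-\kappa}$. By~\eqref{eq:star}, this is type~(G).

If $r=0$, then $o=y_i^\kappa$ has colour $1-\kappa$, and $x_{i-1}\mapsto y_i$
identifies $P_{i-1}$ with the star of $o$. If $P_i$ is a point, then $x_i$
contains $o$ and we get type~(L) as before. Let $P_i$ be a line. If $c_i=o$, the
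two edges always share $o$, and they share their other end when $x_i=y_i$. This
is type~(S). If $d(o,c_i)=1$, they share $o$ when $x_i=[o,c_i]$, and they share
$c_i$ when $y_i=[o,c_i]$. This is type~(C). If $d(o,c_i)\geq2$, the set
$\Gamma_i$ has at most one element, which is impossible since $x_i$ is not
constant. This proves the first assertion and~(2).

For~(1), note that the pencils contained in $X$ are its coordinate lines. On a
pencil of direction $k$ contained in $X_\eps$, the edge $y_k$ is fixed because
$f\geq2$. So $x_k^{\eps_k}=y_k^{1-\eps_k}$ is fixed, and is the pivot. All the
$m_j^\eps$ vanish on $X_\eps$. Hence every such pencil is $\eps$-free.

For~(3), all the centres have the same colour by~(2). So $\ttt$ is a principal
series type, and the $\gamma_i$ are all equal to $1$ or all equal to $p-2$. This
says that $\eta/\eta'=\omega^{\pm1}$. Write $c_i=[\Lambda_i]$. Since
$\Phi_i(c_{i-1})=c_i$, there are integers $n_i$ such that $v^{-n_i}\varphi_i$
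sends a basis of $\Lambda_{i-1}$ to a basis of $\Lambda_i$. Hence
$\rhobar|_{G_{F_\infty}}$ is a twist of an unramified representation. The set
$X$ is the set of eigenlines of the composite of these maps on
$\Lambda_0/v\Lambda_0$. If it is disconnected, the two eigenvalues are distinct.
Characters of $G_{F_\infty}$ with values in $\Fb^\times$ are tame, so they
extend to $G_F$. The uniqueness in Theorem~\ref{thm:CEGS}(3) now shows that
$\rhobar$ is a twist of the sum of two distinct unramified characters.
\end{proof}

We need two lemmas on an arbitrary necklace. Fix $i$. Let $Y\subset\prod P_j$ be
defined by all the links except the $i$-th, and let $R_i$ be its image in
$\Pi_i$. Thus $R_i$ is the composite of the correspondences
$\Gamma_{i+1},\dots,\Gamma_{i+f-1}$.

\begin{lem}\label{lem:R}
The set $R_i$ is $\Pi_i$, a graph or a corner. In the last two cases all links
other than the $i$-th are of type \textup{(C)} or \textup{(G)}. The fibres of
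$Y\to R_i$ are connected.
\end{lem}

\begin{proof}
Each $\Gamma_j$ is the full correspondence, a graph or a corner, and projects
onto both factors. So a composite involving a full correspondence is full.
Composing with a graph does not change the nature of a correspondence. The
composite of corners with vertices $(a,b)$ and $(b',c)$ is full if $b=b'$, and
is the corner with vertex $(a,c)$ otherwise. This gives the first two
assertions.

It also shows that each fibre of a composite is a point or a whole $P_j$. Now
fix a point of $R_i$, and choose $x_{i+1},x_{i+2},\dots$ in turn, in such a way
that the choices extend to a point of $Y$ above it. At each step the possible
values form a nonempty intersection of two such fibres, which is connected. The
fibre of $Y$ is therefore obtained from a point by a tower of proper surjections
with connected fibres.
\end{proof}

Call link $i$ \emph{ambiguous} if it is of type~(S) and $R_i$ is a corner whose
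vertex lies on the graph of the link.

\begin{lem}\label{lem:surgery}
Let $\Gamma^{\mathrm C}$ and $\Gamma^{\mathrm S}$ be necklaces which differ only
at link $i$. Suppose that this link is of type \textup{(C)} in the first, with
vertex $(a,b)$, and of type \textup{(S)} in the second, with a graph $\Delta$
containing $(a,b)$.
\begin{enumerate}[(1)]
\item If some $P_j$ is a point, then
$\Card\WW(\Gamma^{\mathrm C})\leq\Card\WW(\Gamma^{\mathrm S})$.
\item If $R_i$ is the corner with vertex $(a,b)$, the two necklaces have the same
variety and the same function $g$, and
$\Card\WW(\Gamma^{\mathrm C})=\Card\WW(\Gamma^{\mathrm S})$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a member of each link other than the $i$-th. We count the ways to
complete this choice to an element of $\WW$. By~\eqref{eq:bind}, we may assume
that the chosen members define a nonempty subset $Y'\subset Y$, and that they
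bind every $x_k$ with $k\neq i-1,i$ such that $P_k$ is a line.

Members other than graphs are products of points and lines. In~(1) and in~(2)
at least one chosen member is not a graph. So the image of $Y'$ in $\Pi_i$ is a
product $A\times B$, each factor being a point or a line. Let $\nu$ be the
number of coordinates among $x_{i-1},x_i$ which are bound by the chosen members.
The factor corresponding to an unbound coordinate is a line. Write $[\,\cdot\,]$
for the truth value of a statement. By~\eqref{eq:bind}, the numbers of
completions are:
\[\begin{array}{c|ccc}
&\nu=0&\nu=1&\nu=2\\ \hline
\Gamma^{\mathrm C}&0&1&[a\in A]+[b\in B]\\
\Gamma^{\mathrm S}&1&1&1+[\Delta\text{ meets }A\times B].
\end{array}\]
Since $(a,b)\in\Delta$, the first row is at most the second. This proves~(1).

In~(2), both varieties equal $Y$. Since $\Delta\cap R_i=\{(a,b)\}$, the
functions $g$ agree. As $A\times B\subset R_i$, we have $\nu\geq1$. Consider the
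first link of type~(C) after link $i$. The graphs preceding it identify $P_i$
with its first factor. By the proof of Lemma~\ref{lem:R}, they identify $b$ with
the first coordinate of its vertex. Both of its branches contain this vertex, so
$b\in B$. Symmetrically $a\in A$. The two rows of the table therefore agree.
\end{proof}

\subsection{Weights and the coarse shape}

\begin{definit}\label{def:flat}
Let $V\subset(\PP^1)^n$ be a nonempty connected element of $\SEKV$. Let $Z_i$ be
the closed subset where $g_i=\II$. The \emph{$i$-th sheets} of $V$ are:
\begin{itemize}
\item two copies of $V$, labelled $0$ and $1$, if $Z_i=V$;
\item $V$ and $Z_i$, if $V\smallsetminus Z_i$ is nonempty and connected;
\item the sets $Z_i\cup U$, for $U$ a connected component of
$V\smallsetminus Z_i$, otherwise.
\end{itemize}
We let $\WW^\flat(V)$ be the set of tuples $(S_0,\dots,S_{n-1})$, where $S_i$ is
an $i$-th sheet, such that $\bigcap S_i$ is nonempty and contains no coordinate
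line. For general $V\in\SEKV$, we let $\WW^\flat(V)$ be the disjoint union of
the sets attached to its connected components.
\end{definit}

This set does not depend on the choice of coordinates on the factors $\PP^1$.

\begin{thm}\label{thm:coarse}
One has $\WW^\flat(V\times V')=\WW^\flat(V)\times\WW^\flat(V')$. If
$(\ttt,\rhobar)$ is not exceptional and $X=X(\ttt,\rhobar)$, then
$\Card\WW^\flat(X)=\Card\DD(\ttt,\rhobar)$.

Suppose in addition that $\ttt$ is a principal series type, or that some
coordinate is constant on $X$. Then each nonempty $X_\eps$ lies in a single
connected component $C$ of $X$, and
$\sigma_\eps\mapsto(C\cap X_i^{\eps_i})_i$ is a bijection from
$\DD(\ttt,\rhobar)$ onto $\WW^\flat(X)$. Here the $i$-th sheet is given the
label $\eps_i$ when it needs one.
\end{thm}

\begin{proof}
The connected components of $V\times V'$ are the products $C\times C'$ of
components. The sheets of $C\times C'$ are the sets $S\times C'$ and
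$C\times S'$. A nonempty product contains a coordinate line if and only if one
of its factors does. This gives the product formula.

Now let $X$ be the variety of a necklace $\Gamma$ with no ambiguous link. If all
links are of type~(G), assume that $X$ is connected. We show that
$\eps\mapsto(C\cap X_i^{\eps_i})_i$ is a bijection from $\WW(\Gamma)$ onto
$\WW^\flat(X)$.

\emph{Step 1: each nonempty $X_\eps$ lies in one connected component.} Suppose
that one of the chosen members is not a graph. Group the coordinates into
maximal blocks joined by graphs. Then $X_\eps$ is a product over the blocks of
points and projective lines, so it is irreducible. Suppose that all chosen
members are graphs and that some link is of type~(S). Changing the choice at
this link gives an irreducible subset of $X$ containing $X_\eps$. In the
remaining case $X$ is connected by assumption.

\emph{Step 2: for each component $C$, the set
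$C\cap(X_i^\kappa\smallsetminus X_i^{1-\kappa})$ is connected or empty.} By
Lemma~\ref{lem:R}, the map $X\to R_i\cap\Gamma_i$ is a proper surjection with
connected fibres. Put $U=\Gamma_i^\kappa\smallsetminus\Gamma_i^{1-\kappa}$. It
suffices to show that $U$ meets each component of $R_i\cap\Gamma_i$ in a
connected or empty set. We may assume $U\neq\emptyset$.
\begin{itemize}
\item In types (P) and (G), $U=\Gamma_i$.
\item In type (L), $R_i=\Pi_i$ and $U$ is an affine line.
\item In type (C), $U$ is open in a coordinate line, which $R_i$ either contains
or meets in one point.
\item In type (S), $U$ is the complement of the graph. If $R_i$ is irreducible,
its open subset $R_i\cap U$ is connected or empty. If $R_i$ is a corner, its
vertex lies in $U$, because the link is not ambiguous. Then $R_i\cap U$ is the
union of two affine lines through this vertex.
\end{itemize}

The two sets of Step~2, for $\kappa=0,1$, form an open partition of
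$C\smallsetminus Z_i$. So the $i$-th sheets of $C$ are exactly $C\cap X_i^0$ and
$C\cap X_i^1$. Thus $\WW^\flat(X)$ is the set of pairs $(C,\eps)$ such that
$C\cap X_\eps$ is nonempty and contains no coordinate line. Step~1 identifies it
with $\WW(\Gamma)$.

Finally let $X$ be the Kisin variety of a nonexceptional pair. We may assume it
nonempty; let $\Gamma$ be its necklace. By Theorem~\ref{thm:main} and
Proposition~\ref{prop:neck}, the theorem follows from the above if no link is
ambiguous. Suppose that link $i$ is ambiguous. All the other links are of type
(C) or~(G), so no coordinate is constant. The colour of the centre changes
exactly once in $f$ steps, so $\ttt$ is cuspidal. Only the equality of
cardinalities is claimed in this case. Replace link $i$ by the two branches of
$R_i$. By Lemma~\ref{lem:surgery}(2), this changes neither $(X,g)$ nor
$\Card\WW(\Gamma)$. The new necklace has a link of type~(C) and none of
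type~(S), so the above applies to it.
\end{proof}

The next two examples use the notation of \S\ref{ssec:monomial}.

\begin{ex}\label{ex:exc}
Take $w_i(s)=s+1$ for all $i$. Let $x$ and $\tilde x$ be the tuples all of whose
edges are $[0,1]$ and $[-1,0]$ respectively.

First let $\gamma_i=1$ for all $i$, so that $\Phi_i(s)=ps$. Both $x$ and
$\tilde x$ satisfy~\eqref{eq:cond} for $\kappa=1$ only, at every index. So all
the centres are $0$ and all links are of type~(G). Choose the coefficients of
the diagonal matrices $G_i$ so that the composite of the graphs is not the
identity. Then $X=\{x,\tilde x\}$, and there is one common weight.

Now change $\gamma_1$ to $0$, so that $\Phi_1(s)=ps+1$. The only change for $x$
and $\tilde x$ is that, at $i=1$, the point $\tilde x$ satisfies~\eqref{eq:cond}
for $\kappa=0$ only. Link $1$ becomes of type~(C). A graph meets a corner in at
most two points, so again $X=\{x,\tilde x\}$. There are now two common weights.
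In both cases $g$ is constant equal to $(\I,\dots,\I)$.
\end{ex}

\begin{ex}\label{ex:emb}
Let $f=3$ and $p\geq5$. Take $(\gamma_0,\gamma_1,\gamma_2)=(p-1,2,p-2)$, with
$w_0(s)=w_2(s)=s-1$ and $w_1(s)=1-s$. Then $s_0=2p^2/(p^3+1)$, so $\rhobar$ is
irreducible. The edge $x_0$ is constant by Lemma~\ref{lem:star}. We have
$y_1^0=1$, $\Phi_2(1)=1$ and $\Phi_0(1)=0$. It follows that $X$ is the curve on
which $x_1$ runs over the star of $1$ and $x_2$ is the first edge of
$\Phi_2(x_1)$. Its links are of types (L), (L),~(G). One finds that
$X=X_{(0,1,0)}$, that $g_2=\I$, that $g_0=\II$ only at $x_1=[1,2]$, and that
$g_1=\II$ only at $x_1=[0,1]$.

So $(X,\delta)$ is abstractly isomorphic to the variety of
Example~\ref{ex:ram}(a) for $e=1$ and $f=3$, which has $2$ weights. But $X$ is
not a coordinate line, so it has $3$ weights.
\end{ex}

\subsection{Monotony}

We first show that the monotony asserted in \cite[Theorem~2 and
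Corollary~3.2.8]{CDM2} fails. We use the notation and the formulas of that
paper, so that no comparison of coordinates is needed.

\begin{ex}\label{ex:mono}
Let $f=3$ and $p\geq5$. Consider the two coherent triples $(h,\gamma,\gamma')$
given by
\[\big(3p^5+3p^3+3p,\ 2p^2+2p+2,\ 0\big)\qquad\text{and}\qquad
\big(3p^5+p^4+p^2,\ 3p^2-1,\ 0\big).\]
Both types have a digit equal to $2$, so they are nondegenerate. By
\cite[\S B.1]{CDM2} the genes are
\[\begin{pmatrix}\gO&\gAB&\gO\\ \gAB&\gO&\gAB\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\gO&\gB&\gA\\ \gB&\gA&\gAB\end{pmatrix}.\]
By \cite[\S3.1.1]{CDM2} the Kisin varieties are
\[X=\big\{([0:1],[1:0],[0:1])\big\},\qquad
X'=\{[0:1]\}\times\big(\{[1:0]\}\times\PP^1\,\cup\,\PP^1\times\{[0:1]\}\big).\]
Thus $X$ is the singular point of $X'$. We count the weights by
\cite[\S\S2.2--2.3]{CDM2}. The first gene has three fragments with two weights
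each, hence $8$ weights. The second is a single fragment. For it, the triples
$(c_i^{(\mathtt b,\mathtt b)},c_i^{(\mathtt a,\mathtt b)},
c_i^{(\mathtt b,\mathtt a)})$ are successively $(1,1,0)$, $(1,1,2)$, $(1,3,2)$,
which gives $1+3=4$ weights.

It remains to compare the coarse shapes. Since $X$ has $8$ weights, its point
has shape $(\II,\II,\II)$ by Theorem~\ref{thm:main}. The variety $X'$ is a union
of two lines and has a constant coordinate. Its necklace therefore has one link
of type~(C) and two of type~(L). By~\eqref{eq:bind}, its number of weights is
$2$ plus the number of links of type~(L) having shape $\II$ at the singular
point. So this point also has shape $(\II,\II,\II)$. The inclusion
$X\subset X'$ respects the coarse shape, although $8>4$.
\end{ex}

In this example, coordinates become constant between links of shape $\II$. The
following theorem excludes that situation, and contains Theorem~\ref{C}. The
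idea of removing equations one at a time comes from the proof of
\cite[Theorem~3.2.6(1)]{CDM2}, which concerns a single fragment of a gene.

\begin{thm}\label{thm:mono}
Let $X=X(\ttt,\rhobar)$ and $X'=X(\ttt',\rhobar')$ be nonempty. Suppose that,
for some choice of coordinates on the factors, $X\subset X'$ in $(\PP^1)^f$ and
the coarse shape of $X'$ restricts to that of $X$. Assume that:
\begin{enumerate}[(i)]
\item some coordinate is constant on $X'$;
\item whenever $x_i$ is constant on $X$ but not on $X'$, the coordinate
$x_{i-1}$ is constant on $X$ and $g_i=\I$ on $X$.
\end{enumerate}
Then $\Card\DD(\ttt,\rhobar)\leq\Card\DD(\ttt',\rhobar')$.
\end{thm}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the necklaces, with $P_i\subset P'_i$. After a
rotation of the indices, $P'_0$ is a point. Let $\Gamma''$ have the varieties
$P_i$ and the members $\Gamma_i^{\prime\kappa}\cap\Pi_i$. We prove that
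\[\Card\WW(\Gamma)\leq\Card\WW(\Gamma'')\leq\Card\WW(\Gamma').\]

Each $\Gamma_j$ projects onto both factors and $P_0$ is a point, so
$X\to\Gamma_i$ is onto. Hence $\Gamma_i\subset\Gamma'_i$, and
$\Gamma_i^0\cap\Gamma_i^1$ is the trace on $\Gamma_i$ of
$\Gamma_i^{\prime0}\cap\Gamma_i^{\prime1}$. We compare the links of $\Gamma$ and
$\Gamma''$ up to the order of their members.
\begin{itemize}
\item If $\Gamma_i=\Pi_i$, this irreducible set is one of the members of
$\Gamma''$. The other member is then $\Gamma_i^0\cap\Gamma_i^1$, so the links
agree.
\item If the link of $\Gamma$ is of type~(G), that of $\Gamma'$ is not of
type~(C), since a corner contains no graph. Nor is it of type~(S), since two
graphs meet. So the links agree.
\item If the link of $\Gamma$ is of type~(C), that of $\Gamma'$ either agrees
with it, or is of type~(S) with a graph through the vertex.
\end{itemize}
So $\Gamma''$ is a necklace, and repeated use of Lemma~\ref{lem:surgery}(1)
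gives the first inequality.

Call $i$ \emph{frozen} if $P_i$ is a point and $P'_i$ is a line. Let
$\eps\in\WW(\Gamma'')$. Then $X'_\eps\neq\emptyset$, and the only coordinates
which may violate~\eqref{eq:bind} for $\Gamma'$ are the frozen ones. Run through
the frozen indices in $\{1,\dots,f-1\}$ in decreasing order. Whenever $x_i$ is
not bound for the current profile, replace $\eps_i$ by $1-\eps_i$.

At such a step the link is of type (L), (S) or~(C). In each case the new member
binds $x_i$ and projects onto $P'_{i-1}$. Since $x_i$ could be moved freely,
$X'_\eps$ stays nonempty. The only coordinate that can cease to be bound is
$x_{i-1}$. By~(ii), either $P'_{i-1}$ is a point, or $i-1$ is frozen and is
treated next. We thus end with an element of $\WW(\Gamma')$.

This procedure changes $\eps$ only at frozen indices. At such an index
$g_i=\I$ on $X$, so the link of $\Gamma''$ has an empty member, and all elements
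of $\WW(\Gamma'')$ have the same entry there. The map
$\WW(\Gamma'')\to\WW(\Gamma')$ is therefore injective.
\end{proof}

\section{The bijection between $\WW(X)$ and $\DD(\ttt,\rhobar)$}
\label{sec:proof}

The field $F$ is again arbitrary. We first describe the common weights using
both $X$ and $\ttt$. We then eliminate $\ttt$ from this description.

\subsection{Description of common weights}

We collect what we use from the work of Caraiani, Emerton, Gee and Savitt.

\begin{thm}[\cite{CEGS1,CEGS2,CEGS3}]\label{thm:CEGS}
\leavevmode
\begin{enumerate}[(1)]
\item The Breuil--Kisin modules of type $\ttt$ are the $\Fb$-points of an
algebraic stack $\CC$ of finite type. It is closed in the stack of rank~$2$
Breuil--Kisin modules modulo $p$ with descent data and height at most $1$.
\item The irreducible components $\CC(\eps)$ of $\CC$ are indexed by the
profiles. The component $\CC(\eps)$ is the closure of a family of extensions
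$0\to\gN\to\gM\to\gQ\to0$ of rank one modules with descent data, having the
following properties. Inertia acts on $\gQ_i/u\gQ_i$ through $\eta$ if
$\eps_i=1$ and through $\eta'$ if $\eps_i=0$. If $\eps_{i-1}=\eps_i$, the map
$\varphi_i:\gQ_{i-1}\to\gQ_i$ has $u$-adic valuation $eN$.
\item For $\gM\in\CC(\Fb)$ there is a unique $\rhobar$, not a twist of a tr\`es
ramifi\'ee extension, with $\gM[1/u]\simeq M(\rhobar)$. If $\eps$ is regular,
the representations obtained in this way from $\CC(\eps)$ are exactly those with
$\sigma_\eps\in\DD(\rhobar)$.
\end{enumerate}
\end{thm}

The stack $\CC$ is $\CC^{\ttt,\mathrm{BT},1}$; see \cite[\S3]{CEGS3} and
\cite[\S4.2]{CEGS1}. Over a field, the determinant condition defining it says
that each isotypic part of $\gM'_i/u^{eN}\gM_i$ has dimension $e$. This
dimension is $2e-\val_v\det G_i$, so we recover~\eqref{eq:BK}. Statement~(2) is
\cite[Theorem~1.1(1)]{CEGS2}, together with the construction of the components
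in that paper.

The first half of~(3) is \cite[Theorem~3.2(3)]{CEGS3}. For the second half, the
map $\gM\mapsto\gM[1/u]$ is proper. By \cite[Theorem~1.1(2),(4)]{CEGS2}, the
image of $\CC(\eps)$ is an irreducible component of the stack of Galois
representations, and a dense set of its points has $\sigma_\eps$ as a weight. By
\cite[Theorem~1.4(1)]{CEGS3}, the representations having $\sigma_\eps$ as a
weight are exactly the points of one irreducible component. The two components
must coincide.

For $F$ unramified, the next lemma is the description of the components by
shapes in \cite[\S3]{BBH}. The closed conditions in its proof are also the ones
by which \cite{CEGS2} separates components. We give a direct argument valid for
all $e$.

\begin{lem}\label{lem:comp}
A point of $X$ lies on $\CC(\eps)$ if and only if it belongs to $X_\eps$.
\end{lem}

\begin{proof}
Put $\chi_i=\eta$ if $\eps_i=1$, and $\chi_i=\eta'$ if $\eps_i=0$. Let
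$\YY(\eps)\subset\CC$ be the closed locus where, for every $i$, the map induced
by $\varphi_i$ between the $\chi_i$-parts of $\gM_{i-1}/u$ and $\gM_i/u$
vanishes. This map is given by $\alpha_i(0)$ if $\eps_i=1$ and by $\mu_i(0)$ if
$\eps_i=0$. So we must prove that $\YY(\eps)$ and $\CC(\eps)$ have the same
points.

Consider an extension as in Theorem~\ref{thm:CEGS}(2). The $\chi_i$-part of
$\gM_i/u$ projects isomorphically onto $\gQ_i/u$. If $\eps_{i-1}=\eps_i$, the
map in question is that of $\gQ/u$, which is zero. Otherwise the $\chi_i$-part
of $\gM_{i-1}/u$ is $\gN_{i-1}/u$, whose image in $\gQ_i/u$ is zero. Hence
$\CC(\eps)\subset\YY(\eps)$ for every $\eps$.

Conversely, the points of $\YY(\eps)$ are given by the matrices
\[G_i=\diag(v,1)\,H_i\ \text{ if }\eps_i=1,\qquad
G_i=H_i\,\diag(1,v)\ \text{ if }\eps_i=0\qquad(0\leq i<f),\]
where $H_i$ is any matrix over $\Fb[[v]]$ whose determinant has valuation $e-1$.
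By the theory of elementary divisors, these $H_i$ are the products
\[H_i=k_{i,0}\,\diag(v,1)\,k_{i,1}\cdots\diag(v,1)\,k_{i,e-1},\qquad
k_{i,j}\in\GL_2\big(\Fb[[v]]\big).\]
Let $\gM^*$ be the point with $G_i=\diag(v^e,1)$ if $\eps_i=1$ and
$G_i=\diag(1,v^e)$ if $\eps_i=0$. It lies on $\YY(\eps')$ only for
$\eps'=\eps$.

Take any point $\gM$ of $\YY(\eps)$, and let $k_{i,j}$ and $k^*_{i,j}$ be
matrices as above for $\gM$ and $\gM^*$. The matrices
$(1-z)k_{i,j}+zk^*_{i,j}$ are invertible modulo $v$ for $z$ in an open subset
$U$ of the affine line containing $0$ and $1$. They define a family of
Breuil--Kisin modules of height at most $1$ over $U$. As $U$ is reduced and all
the closed fibres lie in $\CC$, we obtain a morphism $U\to\CC$. Its image is
irreducible, so it lies in some $\CC(\eps')\subset\YY(\eps')$. It contains
$\gM^*$, so $\eps'=\eps$. Therefore $\gM$ lies on $\CC(\eps)$.
\end{proof}

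Combining \S\ref{ssec:weights}, Theorem~\ref{thm:CEGS}(3) and
Lemma~\ref{lem:comp} gives the following.

\begin{prop}\label{prop:crit}
The map $\eps\mapsto\sigma_\eps$ is a bijection from the set of regular profiles
with $X_\eps\neq\emptyset$ onto $\DD(\ttt,\rhobar)$.\qed
\end{prop}

\subsection{Irregular profiles and free pencils}

\begin{lem}\label{lem:turn}
Let $c$ be a vertex of $T_{i-1}$, let $o=\Phi_i(c)$, and let $z$ be a vertex of
$T_i$. Fix an integer $0\leq s\leq p$. For $x$ in the star of $c$, let $z_s(x)$
be the vertex of the path $\Phi_i(x)$ at distance $s$ from $o$. Then
$d(z_s(x),z)$ is independent of $x$ if and only if $s=0$ or $z=o$.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Suppose $s>0$ and $z\neq o$.
By~\eqref{eq:star}, exactly one of the paths $\Phi_i(x)$ leaves $o$ in the
direction of $z$. The distance is smaller than $s+d(o,z)$ for this path, and
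equal to $s+d(o,z)$ for all the others.
\end{proof}

\begin{lem}\label{lem:target}
A pencil of direction $k$ contained in $X$ has target $k+1$ modulo $f$.
\end{lem}

\begin{proof}
There is nothing to prove if $f=1$. Let $f\geq2$. The matrix $\delta_j$ depends
only on $x_{j-1}$ and $x_j$, so it is constant on the pencil for
$j\not\equiv k,k+1$. Let $o$ be the image of the pivot under $\Phi_{k+1}$. The
edge $x_{k+1}$ is fixed, and one of its ends is not $o$. One of the ends of
$y_{k+1}$ is at a fixed positive distance from $o$. By Lemma~\ref{lem:turn}, the
corresponding entry of $\delta_{k+1}$ is not constant.
\end{proof}

\begin{prop}\label{prop:free}
Suppose that $X_\eps\neq\emptyset$. Then $X_\eps$ contains an $\eps$-free pencil
of direction $k$ if and only if $r_{k+1}(\eps)=-1$.
\end{prop}

\begin{proof}
Put $i=k+1$. Consider a pencil of direction $k$ whose pivot $c$ has colour
$\eps_k$, and put $o=\Phi_i(c)$. All the vertices $x_j^{\eps_j}$ are constant on
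it, because $x_k^{\eps_k}=c$ and the other edges are fixed. In particular
$z=x_i^{\eps_i}$ is constant, even if $f=1$. By \eqref{eq:y} and~\eqref{eq:rd},
in the notation of Lemma~\ref{lem:turn},
\[y_i^{1-\eps_i}=z_s(x_k),\qquad y_i^{\eps_i}=z_{s'}(x_k),\qquad
\text{where } s=r_i(\eps)+1\text{ and }|s'-s|=1.\]
If the pencil lies in $X_\eps$, Lemma~\ref{lem:target} shows that the functions
occurring in Definition~\ref{def:W} are
\[m=d(z_s(x_k),z)\qquad\text{and}\qquad n=d(z_{s'}(x_k),z).\]
This includes the case $k=f-1$ for a cuspidal type, since the three vertices
involved depend only on $i$ modulo $f$.

Suppose that $r_i(\eps)=-1$, so that $s=0$ and $s'=1$. Take such a pencil
through a point of $X_\eps$. The vertex $y_i^{1-\eps_i}=o$ is constant on it,
and so are the edges $y_j$ for $j\not\equiv i$. All the functions $m_j^\eps$ are
therefore constant on it. By Proposition~\ref{prop:tree}, the pencil is
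contained in $X_\eps$. If $m\neq0$, then $z\neq o$, and $n$ is not constant by
Lemma~\ref{lem:turn}. So the pencil is $\eps$-free.

Suppose that $r_i(\eps)\geq0$, so that $s>0$. Consider a pencil of direction $k$
in $X_\eps$ which satisfies conditions (i) and~(ii) of Definition~\ref{def:W}.
Since $m$ is constant, Lemma~\ref{lem:turn} gives $z=o$. Then $m=s\neq0$, and
$n=s'$ is constant. So condition~(iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(V\times V')_{(\eps,\eps')}=V_\eps\times V'_{\eps'}$. A pencil in this
set is the product of a pencil in one factor by a point of the other. Its target
is the one computed in the factor containing the pencil, since the shapes of the
other factor are constant. So it is free in the product exactly when it is free
in that factor. The formula $\WW(V\times V')=\WW(V)\times\WW(V')$ follows.

By Proposition~\ref{prop:free}, the set $\WW(X)$ consists of the regular
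profiles $\eps$ with $X_\eps\neq\emptyset$. Proposition~\ref{prop:crit}
concludes the proof.
\end{proof}

\begin{thebibliography}{CEGS3}

\bibitem[BBH+]{BBH}
R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt,
H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$},
arXiv:2309.13665.

\bibitem[CDM1]{CDM1}
X.~Caruso, A.~David, A.~M\'ezard, \emph{Vari\'et\'es de Kisin stratifi\'ees et
d\'eformations potentiellement Barsotti--Tate}, arXiv:1506.08401.

\bibitem[CDM2]{CDM2}
X.~Caruso, A.~David, A.~M\'ezard, \emph{Combinatorics of Serre weights in the
potentially Barsotti--Tate setting}, arXiv:2105.04147. Statements and numbering
refer to the arXiv text.

\bibitem[CEGS1]{CEGS1}
A.~Caraiani, M.~Emerton, T.~Gee, D.~Savitt, \emph{Local geometry of moduli
stacks of two-dimensional Galois representations}, arXiv:2207.14337.

\bibitem[CEGS2]{CEGS2}
A.~Caraiani, M.~Emerton, T.~Gee, D.~Savitt, \emph{Components of moduli stacks of
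two-dimensional Galois representations}, arXiv:2207.05237.

\bibitem[CEGS3]{CEGS3}
A.~Caraiani, M.~Emerton, T.~Gee, D.~Savitt, \emph{The geometric
Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate
Galois representations}, arXiv:2207.05235.

\bibitem[GK]{GK}
T.~Gee, M.~Kisin, \emph{The Breuil--M\'ezard conjecture for potentially
Barsotti--Tate representations}, Forum Math. Pi \textbf{2} (2014), e1.

\bibitem[He]{He}
E.~Hellmann, \emph{On the structure of some moduli spaces of finite flat group
schemes}, Mosc. Math. J. \textbf{9} (2009), 531--561.

\bibitem[Ki]{Ki}
M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of
Math. \textbf{170} (2009), 1085--1180.

\bibitem[LMM]{LMM}
B.~V.~Le Hung, A.~M\'ezard, S.~Morra, \emph{Local model theory for non-generic
tame potentially Barsotti--Tate deformation rings}, arXiv:2311.16617.

\bibitem[PR]{PR}
G.~Pappas, M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc.
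Math. J. \textbf{9} (2009), 625--663.

\end{thebibliography}

\end{document}
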